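\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\leb}{\mathcal{L}^1}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\gaps}{\mathcal{G}}
\newcommand{\bd}{\mathcal{B}}
\newcommand{\heat}{\mathsf{H}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\ch}{\mathsf{Ch}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ent}{\mathsf{Ent}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}
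\renewcommand{\rho}{\varrho}

\begin{document}

\title[Non-uniqueness of entropy flows]{Non-uniqueness of entropy flows\\ in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in a general metric measure space, the Wasserstein gradient flow of the relative entropy need not be unique and need not agree with the heat flow, even if the energy identity is imposed. Our space is the unit interval with an explicit bounded weight, and uniqueness fails there for every non-constant initial density bounded away from zero and infinity.
\end{abstract}

\maketitle

\section{Introduction}

The discovery in~\cite{JKO98,O01} that diffusion equations are steepest descents in the space of probability measures, together with the metric theory of~\cite{AGS08}, has made it possible to study the heat equation by optimal transport on spaces with little or no smooth structure, see for instance~\cite{AGS14,E10,G10,GKO13}.

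Let $(X,\dd,\m)$ be a metric measure space, which for this discussion we take to be compact and of finite mass. There are two natural evolutions on~$X$. The first one is the \emph{heat flow}
\begin{equation}\label{eq:HF}\tag{\textbf{HF}}
\de_t\rho_t\in-\de\ch(\rho_t)\qquad\text{in}\ L^2(X,\m),
\end{equation}
where the \emph{Cheeger energy} $\ch$ is the $L^2$-relaxation of the functional $\frac12\int_X|\D f|^2\,d\m$ defined on Lipschitz functions, $|\D f|$ being the local Lipschitz constant. The second one is the gradient flow of the \emph{relative entropy} $\ent(\rho\m)=\int_X\rho\log\rho\,d\m$ with respect to the quadratic Wasserstein distance. It is defined by the inequality
\begin{equation}\label{eq:EDI}\tag{\textbf{EDI}}
\ent(\mu_t)+\frac12\int_s^t|\dot\mu_r|^2\,dr+\frac12\int_s^t|\D^-\ent|^2(\mu_r)\,dr\le\ent(\mu_s),
\qquad 0\le s\le t,
\end{equation}
in which $|\dot\mu_r|$ is the metric speed of the curve and $|\D^-\ent|$ is the descending slope.

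In~$\R^n$ the two evolutions agree because, along the heat flow, the rate of decrease of the entropy, the squared speed and the squared slope are all equal to the \emph{Fisher information} $\F(\rho)=8\,\ch(\sqrt\rho)$. Much of this remains true in any space. By~\cite[Proposition~4.22, Lemma~6.1 and Theorem~7.4]{AGS14}, a solution of~\eqref{eq:HF} dissipates entropy at rate~$\F$ and has squared speed at most~$\F$, and one always has $\F\le|\D^-\ent|^2$.

The uniqueness of solutions of~\eqref{eq:EDI} was proved by N.~Gigli~\cite{G10} under the curvature condition $CD(K,\infty)$. His argument averages two solutions and uses the strict convexity of the entropy. For it to work, the slope has to be an upper gradient of the entropy along the averaged curve. In~\cite[Section~8]{AGS14}, uniqueness and the identification with~\eqref{eq:HF} were obtained in all spaces in which the slope enjoys a suitable lower semicontinuity property. The heat flow has since been characterized as an entropy flow in several settings which are not $CD(K,\infty)$, such as Heisenberg groups~\cite{J14}, Carnot groups~\cite{AS20}, smooth non-convex domains~\cite{LS18} and metric graphs~\cite{EFMM22}.

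Each of these results uses some property of the ambient space. To our knowledge, it has remained open whether any such property is needed for uniqueness, that is, whether \emph{every solution of~\eqref{eq:EDI}, in every metric measure space, is the heat flow}. A positive answer is plausible. Where the squared slope exceeds the Fisher information, \eqref{eq:EDI} only becomes more restrictive, so one expects irregular spaces to have too few gradient flows rather than too many.

The purpose of this paper is to answer this question in the negative. We take $X=[0,1]$ with the Euclidean distance and $\m=w\leb$, where $w=|I|^5$ on each gap~$I$ of the ternary Cantor set. This space is compact and geodesic, and its Cheeger energy is quadratic. Let $\rho_0$ be any non-constant probability density bounded away from zero and infinity. We prove that the heat flow starting from~$\rho_0$ solves~\eqref{eq:EDI} with equality, and that so does a continuum of other curves, which can be made to branch off in any prescribed time interval. We also obtain solutions for which~\eqref{eq:EDI} is strict.

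On this space the heat flow evolves each gap separately, with Neumann conditions. Our curves also solve the heat equation inside each gap, but they carry mass across the Cantor set. The difficulty is that a small gap can transmit mass only while it holds far more than its $\m$-measure, whereas we control the slope only at bounded densities. We therefore let mass cross according to a singular measure in time, and we fill and empty each small gap following the averages of this measure. Almost every instant is then one at which all sufficiently small gaps are nearly empty. The crossings add a singular term to the entropy balance, which we cancel by a fixed point argument.

Some ingredients are classical. Our measure in time is a singular doubling measure of the kind found in~\cite{BA56,K69}. Concentration in time is a known source of non-uniqueness for weak solutions of evolution equations, see~\cite{CL21}, although no convex integration is used here.

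The rest of the paper has three parts. Section~\ref{sec:prelim} introduces the notation and the space, and ends with the statement of the main result, Theorem~\ref{th:main}. In Section~\ref{sec:tools} we estimate the slope at bounded densities and study the heat equation with boundary fluxes which are singular in time. The gradient flows are constructed in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The weighted interval}

Let $X=[0,1]$, let $\dd$ be the Euclidean distance and let $K\subset X$ be the ternary Cantor set. We call \emph{gaps} the connected components of $X\setminus K$ and we denote their family by~$\gaps$. For $I\in\gaps$ we write $I=(a_I,b_I)$ and $\ell_I=b_I-a_I$. For each $n\ge1$ there are $2^{n-1}$ gaps of length~$3^{-n}$, so that
\begin{equation}\label{eq:gaps}
\sum_{I\in\gaps}\ell_I=1,\qquad\sum_{I\in\gaps}\ell_I^{2/3}<+\infty.
\end{equation}
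Two distinct gaps $I,I'$ are at distance at least $\min\{\ell_I,\ell_{I'}\}$, and each endpoint of a gap is a limit of other gaps. The values of a function at $a_I$ and~$b_I$ are always understood as limits from inside~$I$. We set
\begin{equation*}
\m:=w\leb,\qquad w:=\ell_I^5\quad\text{on}\ I\in\gaps.
\end{equation*}
The measure $\m$ has full support and $\m(X)\le1$.

\subsection{Entropy and gradient flows}

We endow the set $\prob(X)$ of Borel probability measures with the distance $\W$, where $\W(\mu,\nu)^2$ is the minimum of $\int|x-y|^2\,d\pi$ over the couplings $\pi$ of $\mu$ and~$\nu$. We let $\ent(\mu)=\int_X\rho\log\rho\,d\m$ if $\mu=\rho\m$, and $\ent(\mu)=+\infty$ otherwise. The speed of a curve and the slope at a measure of finite entropy are
\begin{equation*}
|\dot\mu_t|:=\lim_{s\to t}\frac{\W(\mu_s,\mu_t)}{|s-t|},\qquad
|\D^-\ent|(\mu):=\limsup_{\nu\to\mu}\frac{[\ent(\mu)-\ent(\nu)]^+}{\W(\mu,\nu)}.
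\end{equation*}
It follows from the definitions that
\begin{equation}\label{eq:chain}
-\frac{d}{dt}\ent(\mu_t)\le|\D^-\ent|(\mu_t)\,|\dot\mu_t|
\end{equation}
at every time at which the three quantities exist and are finite.

\begin{definition}[Gradient flow]
A locally absolutely continuous curve $(\mu_t)_{t\ge0}$ in $(\prob(X),\W)$ with $\ent(\mu_0)<+\infty$ is a \emph{gradient flow} of $\ent$ if it satisfies~\eqref{eq:EDI}. It satisfies the \emph{energy identity} if equality holds in~\eqref{eq:EDI} for all $0\le s\le t$.
\end{definition}

We will use the following part of~\cite[Theorem~8.3.1]{AGS08}. Let $(\mu_t)_{t\ge0}\subset\prob(X)$ be weakly continuous, and let $v$ be a Borel function with $\int_0^T\int_X|v_t|^2\,d\mu_t\,dt<+\infty$ for all $T>0$. Assume that
\begin{equation}\label{eq:CE}
\int_X\phi\,d\mu_t-\int_X\phi\,d\mu_s=\int_s^t\int_X\phi'\,v_r\,d\mu_r\,dr
\qquad\text{for all}\ \phi\in C^1(X),\ 0<s<t.
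\end{equation}
Then the curve is locally absolutely continuous and $|\dot\mu_t|^2\le\int_X|v_t|^2\,d\mu_t$ for a.e.\ $t>0$.

\subsection{The heat flow}

A weighted energy on the line decouples at the points near which $1/w$ is not integrable, see for instance~\cite{DMS15}. In our case this is easy to check directly.

\begin{lemma}\label{lem:cheeger}
For every $f\in L^2(X,\m)$ we have
\begin{equation}\label{eq:cheeger}
\ch(f)=\frac12\sum_{I\in\gaps}\ell_I^5\int_I|f'|^2\,dx,
\end{equation}
where the sum is $+\infty$ unless $f\in H^1(I)$ for all $I\in\gaps$.
\end{lemma}

\begin{proof}
The right-hand side of~\eqref{eq:cheeger} is lower semicontinuous in $L^2(X,\m)$ and equals $\frac12\int_X|\D f|^2\,d\m$ if $f$ is Lipschitz. This gives the inequality~$\ge$.

For the converse, by density we can assume that $f$ is Lipschitz on finitely many gaps and vanishes on the others. Near each endpoint of these gaps choose a small gap~$I'$. Extend $f$ by its boundary value up to~$I'$, and then let it pass affinely to zero across~$I'$. The resulting function is Lipschitz on~$X$, and each $I'$ adds at most $\|f\|_\infty^2\,\ell_{I'}^4$ to its energy. As the gaps $I'$ approach the endpoints, these functions converge to~$f$ in $L^2(X,\m)$.
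\end{proof}

By Lemma~\ref{lem:cheeger}, the semigroup $(\heat_t)_{t\ge0}$ defined by~\eqref{eq:HF} acts on each gap as the Neumann heat semigroup. In particular, \emph{the heat flow preserves the mass of every gap}. Its kernel on a gap $I=(a,b)$ of length~$\ell$, with respect to~$\leb$, is
\begin{equation*}
N_I(t,x,y)=\frac1\ell+\frac2\ell\sum_{j\ge1}e^{-\pi^2j^2t/\ell^2}\cos\frac{\pi j(x-a)}{\ell}\,\cos\frac{\pi j(y-a)}{\ell}.
\end{equation*}
Since $\sum_{j\ge1}e^{-\pi^2j^2z}\le e^{-z}\int_0^\infty e^{-(\pi^2-1)y^2z}\,dy\le\frac12z^{-1/2}e^{-z}$ for $z>0$, we have
\begin{equation}\label{eq:kernel}
\Big|N_I(t,x,y)-\frac1\ell\Big|\le k_\ell(t):=t^{-1/2}e^{-t/\ell^2}.
\end{equation}

\subsection{Main result}

With this notation, our result reads as follows.

\begin{theorem}\label{th:main}
Let $\mu_0=\rho_0\m\in\prob(X)$ with $\log\rho_0\in L^\infty(X,\m)$. Then $t\mapsto(\heat_t\rho_0)\m$ is a gradient flow of $\ent$ and satisfies the energy identity.

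Assume in addition that $\rho_0$ is not $\m$-a.e.\ constant, and let $0\le T_0<T_1$. Then there exist a gap~$E$, a number $\kappa>0$ and a non-atomic probability measure $\sigma\perp\leb$ supported in $(T_0,T_1)$ with the following property. For all $\zeta\in[-\kappa,\kappa]$ and $\xi\in[0,\kappa]$ there is a gradient flow $\mu_t=\rho_t\m$ of $\ent$ starting from~$\mu_0$ such that:
\begin{enumerate}[(i)]
\item $\rho_t=\heat_t\rho_0$ for $t\le T_0$, and $\rho_t\in L^\infty(X,\m)$ for a.e.\ $t>0$;
\item $\mu_t(E)=\mu_0(E)+\zeta$ for all $t\ge T_1$;
\item for all $0\le s\le t$,
\begin{equation*}
\ent(\mu_t)+\frac12\int_s^t|\dot\mu_r|^2\,dr+\frac12\int_s^t|\D^-\ent|^2(\mu_r)\,dr=\ent(\mu_s)-\xi\,\sigma([s,t]).
\end{equation*}
\end{enumerate}
\end{theorem}

The choices $\xi=0$ and $\zeta\ne0$ give a continuum of distinct gradient flows starting from~$\mu_0$ which satisfy the energy identity and are not the heat flow. Constant densities have to be excluded: they minimize the entropy, so that~\eqref{eq:EDI} forces the curve to be constant.

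\section{Slope of the entropy and singular fluxes}\label{sec:tools}

\subsection{The slope at bounded densities}

We need the HWI inequality of~\cite{OV00} on an interval. We recall its short proof.

\begin{lemma}\label{lem:hwi}
Let $I=(a,b)$, let $p\in H^1(I)$ be positive on~$\bar I$, and let $q\ge0$ satisfy $\int_Iq\,dx=\int_Ip\,dx$. For every coupling $\pi$ of $p\leb$ and $q\leb$,
\begin{equation*}
\int_Ip\log p\,dx-\int_Iq\log q\,dx\le\Big(\int_I\frac{|p'|^2}{p}\,dx\Big)^{1/2}\Big(\int|x-y|^2\,d\pi\Big)^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $T\colon I\to\bar I$ be the non-decreasing map which pushes $p\leb$ to $q\leb$. It is optimal, and $p=q(T)\,T'$ a.e.\ by~\cite[Theorem~4.4]{M97}. Thus the left-hand side equals
\begin{equation*}
\int_Ip\log T'\,dx\le\int_Ip\,(T'-1)\,dx\le-\int_Ip'(x)\,(T(x)-x)\,dx.
\end{equation*}
In the last step we used that $T'\leb$ is bounded by the distributional derivative of~$T$, and that $T(a)\ge a$ and $T(b)\le b$. We conclude by the Cauchy--Schwarz inequality.
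\end{proof}

\begin{proposition}\label{prop:slope}
Let $\mu=\rho\m\in\prob(X)$ with $\rho\in L^\infty(X,\m)$. Assume that, for every gap~$I$, the function $p:=w\rho$ belongs to $H^1(I)$ and is positive on~$\bar I$. Then
\begin{equation*}
|\D^-\ent|^2(\mu)\le\F(\rho)=\sum_{I\in\gaps}\int_I\frac{|p'|^2}{p}\,dx.
\end{equation*}
\end{proposition}

\begin{proof}
The formula for $\F(\rho)$ follows from Lemma~\ref{lem:cheeger}. Let $M=\|\rho\|_\infty$ and write $\mathcal S(\psi)=\int_X\psi\log\psi\,d\m$ for $\psi\ge0$. Let $\nu\in\prob(X)$ have finite entropy, let $\pi$ be an optimal coupling of $\mu$ and~$\nu$, and assume that $W:=\W(\mu,\nu)$ is positive and small.

Set $r=W^{4/9}$ and let $S$ be the union of the gaps shorter than~$r$, so that $\m(S)\le r^5$. We split $X\times X$ into
\begin{equation*}
D_0=\bigcup_{I\in\gaps}I\times I,\qquad D_1=\big(X\times(X\setminus S)\big)\setminus D_0,\qquad D_2=(X\times S)\setminus D_0.
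\end{equation*}
Let $\alpha\m$ be the second marginal of $\pi|_{D_0}$. For $i=1,2$, let $\beta_i\m$ and $\tilde\beta_i\m$ be the first and the second marginal of $\pi|_{D_i}$, and let $\eps_i=\pi(D_i)$. Set $\beta=\beta_1+\beta_2$. Then $\beta\le M$, $\int_X(\alpha+\beta)\,d\m=1$ and $\nu=(\alpha+\tilde\beta_1+\tilde\beta_2)\m$. For $\pi$-a.e.\ $(x,y)\in D_1$, either $x\in S$ or $|x-y|\ge r$. Hence
\begin{equation}\label{eq:eps1}
\eps_1\le Mr^5+r^{-2}W^2\le(M+1)\,W^{10/9}.
\end{equation}

The measure $(\alpha+\beta)\m$ is obtained from $\mu$ by moving only the mass that $\pi$ keeps in its own gap. On each gap~$I$ it is therefore coupled with~$\mu$ at cost $\int_{I\times I}|x-y|^2\,d\pi$. Since $w$ is constant on each gap, Lemma~\ref{lem:hwi} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:inside}
\ent(\mu)\le\mathcal S(\alpha+\beta)+\F(\rho)^{1/2}\,W.
\end{equation}

We now compare $\mathcal S(\alpha+\beta)$ with $\ent(\nu)$; terms with $\eps_i=0$ are to be read as zero. By the convexity of $z\mapsto z\log z$, and then by Jensen's inequality for the probability measures $\eps_i^{-1}\beta_i\m$,
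\begin{equation*}
\mathcal S(\alpha+\beta)-\mathcal S(\alpha)\le\sum_{i=1}^2\int_X\beta_i\log\big(e(\alpha+\beta)\big)\,d\m\le\sum_{i=1}^2\eps_i\log\frac{eM}{\eps_i}.
\end{equation*}
On the other hand, $z\mapsto z\log z$ is superadditive, $\m(X)\le1$ and $\tilde\beta_2$ vanishes outside~$S$. Using Jensen's inequality again, we get
\begin{equation*}
\ent(\nu)-\mathcal S(\alpha)\ge\mathcal S(\tilde\beta_1)+\mathcal S(\tilde\beta_2)\ge\eps_1\log\eps_1+\eps_2\log\frac{\eps_2}{r^5}.
\end{equation*}
Subtracting the two inequalities,
\begin{equation*}
\mathcal S(\alpha+\beta)-\ent(\nu)\le\eps_1\log\frac{eM}{\eps_1^2}+\eps_2\log\frac{eMr^5}{\eps_2^2}.
\end{equation*}
The first term is $O(W^{10/9}|\log W|)$ by~\eqref{eq:eps1}. Whatever the value of~$\eps_2$, the second one is at most $(eMr^5)^{1/2}=(eM)^{1/2}W^{10/9}$. Together with~\eqref{eq:inside}, this shows that $\ent(\mu)-\ent(\nu)\le\F(\rho)^{1/2}W+o(W)$ as $W\to0$.
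\end{proof}

\subsection{A singular measure in time}

The measure $\sigma$ of the next lemma will determine when mass crosses the Cantor set. Up to a small factor, the function $\Theta_\ell$ will be the additional density held by a gap of length~$\ell$. Property~(c) says that this is enough to transmit the flux, and property~(d) says that it is negligible at almost every time.

\begin{lemma}\label{lem:clock}
Let $0<t_0<t_1$. There exist a probability measure $\sigma\perp\leb$ on $[t_0,t_1]$, a constant $C>0$ and, for each $\ell\in(0,1)$, a continuous function $\Theta_\ell\colon\R\to(0,+\infty)$ and a Borel function $g_\ell\colon[t_0,t_1]\to\R$ such that:
\begin{enumerate}[(a)]
\item $\sigma([s,t])\le C(t-s)^{7/8}$ for all $s<t$;
\item $\Theta_\ell(t)=\Theta_\ell(t_0)+\int_{-\infty}^tg_\ell\,d\sigma$ for all $t\in\R$, with
\begin{equation*}
\Theta_\ell(t_0)\le\ell^5,\qquad\Theta_\ell\le C\ell^{-1/4},\qquad|g_\ell|\le C\ell^{-1/4};
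\end{equation*}
\item $\int_{-\infty}^tk_\ell(t-s)\,d\sigma(s)\le C\ell^{3/4}\,\Theta_\ell(t)$ for all $t\in\R$;
\item $\sup_{\ell\in(0,1)}\ell^{-5}\,\Theta_\ell(t)<+\infty$ for $\leb$-a.e.\ $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\tau=t_1-t_0$ and $\eps=10^{-210}$. Let $\sigma$ be the law of $t_0+\tau\sum_{i\ge1}d_i10^{-i}$, where the digits $d_i$ are independent, take each of the values $0$ and~$9$ with probability~$\eps$, and take each of the values $1,\dots,8$ with probability $(1-2\eps)/8$.

Divide $[t_0,t_1]$ into $10^n$ intervals of equal length, which we call \emph{$n$-intervals}. Each of them has measure at least~$\eps^n$, with equality for the first and the last one. The digits of two consecutive $n$-intervals have the form $(\dots,d,9,\dots,9)$ and $(\dots,d+1,0,\dots,0)$, so the ratio of their measures lies in $[\eps,\eps^{-1}]$. Moreover, a $j$-interval contained in an $n$-interval~$Q$ has measure at most $8^{n-j}\sigma(Q)$. Taking $n=0$ and using $8>10^{7/8}$, we obtain~(a).

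Given $\ell\in(0,1)$, let $n\ge1$ be such that $10^{-n}\le\ell^{1/4}<10^{1-n}$. At the left endpoint of an $n$-interval~$Q$ we set $\Theta_\ell=10^n\sigma(Q)$, and outside $(t_0,t_1)$ we set $\Theta_\ell=(10\eps)^n$. On each $n$-interval we interpolate by an affine function of $\sigma([t_0,t])$, and we let $g_\ell$ be the slope of this affine function. Then
\begin{equation}\label{eq:theta}
\eps\,10^n\sigma(Q)\le\Theta_\ell\le\eps^{-1}10^n\sigma(Q)\qquad\text{on}\ Q.
\end{equation}
We also have $|g_\ell|\le\eps^{-1}10^n$ and $10^{-209n}=\Theta_\ell(t_0)\le\Theta_\ell\le10^n$. This proves~(b) and shows that $\Theta_\ell\ge10^{-209}\ell^{53}$.

To prove~(c), let $r_0=\tau10^{-n}$ and $0<r\le r_0$. Choose $j\ge n$ with $\tau10^{-j-1}<r\le\tau10^{-j}$. The set $[t-r,t]\cap[t_0,t_1]$ is covered by at most two $j$-intervals. By~\eqref{eq:theta} and the comparison between consecutive intervals, each of them lies in an $n$-interval of measure at most $\eps^{-2}10^{-n}\Theta_\ell(t)$. Hence
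\begin{equation*}
\sigma([t-r,t])\le2\eps^{-2}8^{-j}\,\Theta_\ell(t)\le Cr^{7/8}\,\Theta_\ell(t)\qquad\text{for}\ 0<r\le r_0.
\end{equation*}
Since $k_\ell$ is decreasing, Fubini's theorem gives
\begin{equation*}
\int_{-\infty}^tk_\ell(t-s)\,d\sigma(s)\le C\,\Theta_\ell(t)\int_0^\infty r^{7/8}|k_\ell'(r)|\,dr+k_\ell(r_0).
\end{equation*}
By scaling, the last integral is a constant multiple of~$\ell^{3/4}$. Since $r_0\ge\tau\ell^{1/4}/10$, we have $k_\ell(r_0)\le C\ell^{54}\le C\ell^{3/4}\Theta_\ell(t)$, and (c) follows.

Finally, by the law of large numbers, for $\leb$-a.e.\ $t\in[t_0,t_1]$ and all large~$n$, at least $n/10$ of the first $n$ digits of~$t$ are equal to $0$ or~$9$. The $n$-interval containing~$t$ then has measure at most $10^{-21n}$. It follows that $\sigma\perp\leb$ and, by~\eqref{eq:theta}, that $\Theta_\ell(t)\le\eps^{-1}10^{-20n}\le\eps^{-1}\ell^5$ for all small~$\ell$. Together with~(b), this gives~(d).
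\end{proof}

\subsection{The heat equation with singular boundary flux}

Let $\sigma$ be as in Lemma~\ref{lem:clock}. The following result describes the evolution of a single gap. We justify the entropy balance by regularizing in time, a device also used for this purpose in~\cite{AS20}.

\begin{lemma}\label{lem:cell}
Let $I=(a,b)$ be a gap, let $h$ solve the Neumann heat equation on~$I$ with a bounded initial datum, and let $J_a,J_b$ be bounded Borel functions on $[t_0,t_1]$. Then
\begin{equation}\label{eq:duhamel}
p_t(x):=h_t(x)+\int_{-\infty}^t\big[N_I(t-s,x,a)J_a(s)-N_I(t-s,x,b)J_b(s)\big]\,d\sigma(s)
\end{equation}
is continuous on $(0,+\infty)\times\bar I$. For all $0<s<t$ and $\phi\in C^1(\bar I)$ we have $\de_xp\in L^2((s,t)\times I)$ and
\begin{equation}\label{eq:cell_weak}
\int_I\phi\,(p_t-p_s)\,dx+\int_s^t\int_I\phi'\,\de_xp_r\,dx\,dr=\int_s^t\big[\phi(a)J_a-\phi(b)J_b\big]\,d\sigma.
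\end{equation}
If moreover $p>0$ on $(0,+\infty)\times\bar I$ and $\rho:=p/w$, then
\begin{multline}\label{eq:cell_entropy}
\int_Ip_t\log\rho_t\,dx-\int_Ip_s\log\rho_s\,dx+\int_s^t\int_I\frac{|\de_xp_r|^2}{p_r}\,dx\,dr\\
=\int_s^t\big[J_a(r)\big(1+\log\rho_r(a)\big)-J_b(r)\big(1+\log\rho_r(b)\big)\big]\,d\sigma(r).
\end{multline}
\end{lemma}

\begin{proof}
Call $q$ the integral in~\eqref{eq:duhamel}. By~\eqref{eq:kernel} and Lemma~\ref{lem:clock}(a), the times $s\in[t-r,t]$ contribute $O(r^{3/8})$ to it as $r\to0$, uniformly in $(t,x)$. Hence $q$ is continuous on $\R\times\bar I$.

Let $q^j$, $J_a^j$ and $J_b^j$ be the convolutions in time of $q$, $J_a\sigma$ and $J_b\sigma$ with a sequence of standard mollifiers. Then $q^j\to q$ locally uniformly on $\R\times\bar I$, and $J_a^j,J_b^j$ are bounded in $L^1(\R)$. By Duhamel's formula, $q^j$ is the smooth solution of
\begin{equation*}
\de_tq^j=\de_x^2q^j\quad\text{in}\ \R\times I,\qquad-\de_xq^j(a)=J_a^j,\qquad-\de_xq^j(b)=J_b^j,
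\end{equation*}
which vanishes for large negative times. The energy identity for $z=q^j-q^{j'}$ yields
\begin{equation*}
\int_{-\infty}^t\int_I|\de_xz|^2\,dx\,dr\le\Big(\|J_a^j-J_a^{j'}\|_{L^1}+\|J_b^j-J_b^{j'}\|_{L^1}\Big)\sup_{(-\infty,t]\times\bar I}|z|.
\end{equation*}
Therefore $\de_xq^j\to\de_xq$ in $L^2((-\infty,t)\times I)$.

For the smooth functions $h+q^j$, the two identities follow by integration by parts, with $J_a^j\,dr$ and $J_b^j\,dr$ in place of $J_a\,d\sigma$ and $J_b\,d\sigma$. For~\eqref{eq:cell_entropy}, note that $h+q^j$ is uniformly positive on $[s,t]\times\bar I$ for large~$j$. We can pass to the limit as $j\to+\infty$ thanks to the convergences above and to the fact that $\sigma$ has no atoms.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Throughout this section $\mu_0=\rho_0\m\in\prob(X)$ is fixed, with $c_0\le\rho_0\le c_0^{-1}$ for some $c_0\in(0,1)$. We set $h_t=w\,\heat_t\rho_0$ and we let $r_I$ be the mean value of $\rho_0$ on the gap~$I$. By the maximum principle, $c_0\le\heat_t\rho_0\le c_0^{-1}$. Hence~\eqref{eq:kernel} gives
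\begin{equation}\label{eq:flat}
\Big|\frac{\heat_t\rho_0}{r_I}-1\Big|\le t^{-1/2}\ell_I,\qquad
\Big|\log\frac{\heat_t\rho_0}{r_I}\Big|\le c_0^{-2}t^{-1/2}\ell_I\qquad\text{on}\ \bar I.
\end{equation}

\subsection{Mass can be exchanged across the Cantor set}

Let $f=(f_I)_{I\in\gaps}$ be real numbers with $\|f\|_1:=\sum_I|f_I|<+\infty$ and $\sum_If_I=0$. We think of $f_I$ as the mass gained by~$I$. The associated \emph{flux} is the absolutely continuous function
\begin{equation*}
J^f(x):=-\int_0^x\sum_{I\in\gaps}\frac{f_I}{\ell_I}\,\chi_I(y)\,dy,\qquad x\in X.
\end{equation*}
It satisfies $J^f(0)=J^f(1)=0$, $|J^f|\le\|f\|_1$ and $J^f(a_I)-J^f(b_I)=f_I$. For a positive $\psi\in C(\bar I)$ we define
\begin{equation*}
\bd_I(f,\psi):=J^f(a_I)\log\psi(a_I)-J^f(b_I)\log\psi(b_I).
\end{equation*}
This quantity is linear in $f$ and in $\log\psi$. For every constant $c>0$,
\begin{equation}\label{eq:B}
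\bd_I(f,\psi)=f_I\log c+\bd_I(f,\psi/c),\qquad|\bd_I(f,\psi/c)|\le2\|f\|_1\sup_I|\log(\psi/c)|.
\end{equation}
In particular, by~\eqref{eq:flat},
\begin{equation}\label{eq:B_heat}
|\bd_I(f,\heat_t\rho_0)|\le|\log c_0|\,|f_I|+2c_0^{-2}t^{-1/2}\ell_I\,\|f\|_1.
\end{equation}

Now fix $0<t_0<t_1$ and let $\sigma$ be given by Lemma~\ref{lem:clock}. We call \emph{exchange rates} a family $f=(f_I)_{I\in\gaps}$ of Borel functions on $[t_0,t_1]$ with $\sum_I\sup|f_I|<+\infty$ and $\sum_If_I\equiv0$. Given such a family, we define $p$ on each gap $I=(a,b)$ by~\eqref{eq:duhamel}, with
\begin{equation*}
J_a(s)=J^{f(s)}(a),\qquad J_b(s)=J^{f(s)}(b),
\end{equation*}
and we set $\rho_t=p_t/w$ and $\mu_t=\rho_t\m=p_t\leb$. Then $\rho_t=\heat_t\rho_0$ for $t\le t_0$, and
\begin{equation}\label{eq:mass}
\mu_t(I)=\mu_0(I)+\int_{-\infty}^tf_I\,d\sigma\qquad\text{for all}\ I\in\gaps,\ t\ge0.
\end{equation}

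\begin{proposition}[Entropy balance]\label{prop:balance}
Let $f$ be exchange rates, and assume that:
\begin{enumerate}[(1)]
\item $p>0$ on $(0,+\infty)\times\bar I$ for every $I\in\gaps$;
\item $\sum_I\sup_{t>0}\int_I|p_t\log\rho_t|\,dx<+\infty$ and $\sum_I\sup_{t\in[t_0,t_1]}|\bd_I(f(t),\rho_t)|<+\infty$;
\item $\rho_t\in L^\infty(X,\m)$ for a.e.\ $t>0$.
\end{enumerate}
Set $\Gamma(t):=\sum_I\bd_I(f(t),\rho_t)$. Then $(\mu_t)_{t\ge0}$ is a locally absolutely continuous curve in $(\prob(X),\W)$ and, for all $0\le s\le t$,
\begin{equation}\label{eq:balance}
\ent(\mu_t)+\frac12\int_s^t|\dot\mu_r|^2\,dr+\frac12\int_s^t|\D^-\ent|^2(\mu_r)\,dr=\ent(\mu_s)+\int_s^t\Gamma\,d\sigma.
\end{equation}
\end{proposition}

\begin{proof}
By (1) and~\eqref{eq:mass}, each $\mu_t$ is a probability measure. Thanks to~(2), we can sum~\eqref{eq:cell_entropy} over all gaps. Since $\sum_If_I\equiv0$, we obtain
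\begin{equation}\label{eq:fisher_balance}
\ent(\mu_t)+\int_s^t\F(\rho_r)\,dr=\ent(\mu_s)+\int_s^t\Gamma\,d\sigma
\end{equation}
for $0<s<t$. This extends to $s=0$, because $\heat_s\rho_0$ is uniformly bounded and converges to $\rho_0$ in $L^2(X,\m)$ as $s\to0$. In particular, $r\mapsto\F(\rho_r)$ is integrable on bounded intervals.

Let $\phi\in C^1(X)$. For each~$r$, the function $\phi J^{f(r)}$ is absolutely continuous and vanishes at $0$ and~$1$. As $\leb(K)=0$,
\begin{equation*}
\sum_{I\in\gaps}\big[\phi(a_I)J^{f(r)}(a_I)-\phi(b_I)J^{f(r)}(b_I)\big]=-\int_0^1\big(\phi J^{f(r)}\big)'\,dx=0,
\end{equation*}
and the series converges absolutely, uniformly in~$r$. Thus the boundary terms cancel when we sum~\eqref{eq:cell_weak} over all gaps, and~\eqref{eq:CE} holds with $v=-\de_xp/p$. The curve is weakly continuous and $\int_X|v_t|^2\,d\mu_t=\F(\rho_t)$. It is therefore locally absolutely continuous, with $|\dot\mu_t|^2\le\F(\rho_t)$ for a.e.\ $t>0$.

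By (1), (3) and Proposition~\ref{prop:slope}, we also have $|\D^-\ent|^2(\mu_t)\le\F(\rho_t)$ for a.e.\ $t>0$. Since $\Gamma$ is bounded and $\sigma\perp\leb$, from~\eqref{eq:fisher_balance} and~\eqref{eq:chain} we get
\begin{equation*}
\F(\rho_t)=-\frac{d}{dt}\ent(\mu_t)\le|\D^-\ent|(\mu_t)\,|\dot\mu_t|\qquad\text{for a.e.}\ t>0.
\end{equation*}
Hence $|\dot\mu_t|^2=|\D^-\ent|^2(\mu_t)=\F(\rho_t)$ for a.e.\ $t>0$, and~\eqref{eq:fisher_balance} becomes~\eqref{eq:balance}.
\end{proof}

\subsection{The singular entropy production can be prescribed}

We will adjust $\Gamma$ by transferring mass between two gaps, so we need two gaps for which such a transfer changes the entropy to first order. For $A\in\gaps$, let $e_A$ be the family equal to $1$ at~$A$ and to $0$ elsewhere. For distinct $A,B\in\gaps$, set
\begin{equation*}
\gamma_{A,B}(t):=\sum_{I\in\gaps}\bd_I(e_A-e_B,\heat_t\rho_0),\qquad t>0.
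\end{equation*}
This function is continuous by~\eqref{eq:B_heat}.

\begin{lemma}\label{lem:pair}
If $\rho_0$ is not $\m$-a.e.\ constant and $0\le T_0<T_1$, then there exist distinct gaps $A,B$ and a time $t\in(T_0,T_1)$ such that $\gamma_{A,B}(t)\ne0$.
\end{lemma}

\begin{proof}
Assume that all the functions $\gamma_{A,B}$ vanish on $(T_0,T_1)$. If $A$ lies to the left of~$B$, then
\begin{equation}\label{eq:gamma}
\gamma_{A,B}(t)=\log\frac{\heat_t\rho_0(b_A)}{\heat_t\rho_0(a_B)}+\sum_{I\subset(b_A,a_B)}\log\frac{\heat_t\rho_0(b_I)}{\heat_t\rho_0(a_I)}.
\end{equation}
Fix $A$ and take gaps $B_j$ converging to $b_A$ from the right. By~\eqref{eq:flat} and~\eqref{eq:gamma}, we have $\heat_t\rho_0(b_A)=\lim_jr_{B_j}$ for every $t\in(T_0,T_1)$, and this limit does not depend on~$t$. On the other hand,
\begin{equation*}
\heat_t\rho_0(b_A)=r_A+\sum_{j\ge1}(-1)^j\lambda_j\,e^{-\pi^2j^2t/\ell_A^2},
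\end{equation*}
where $\lambda_j$ are the cosine coefficients of $\rho_0$ on~$A$. This function is analytic on $(0,+\infty)$, so it is constant there. Letting $t\to+\infty$, we find successively that all the $\lambda_j$ vanish. Thus $\rho_0$ is constant on each gap. Now~\eqref{eq:gamma} reads $r_A=r_B$, so that $\rho_0$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first statement is Proposition~\ref{prop:balance} with $f=0$.

Assume now that $\rho_0$ is not constant. By Lemma~\ref{lem:pair}, there exist gaps $A,B$, times $T_0<t_0<t_1<T_1$ and $\gamma_0>0$ such that $\gamma:=\gamma_{A,B}$ satisfies $|\gamma|\ge\gamma_0$ on $[t_0,t_1]$. Let $\sigma$, $\Theta_\ell$ and $g_\ell$ be given by Lemma~\ref{lem:clock}, and let $E$ be any gap other than $A$ and~$B$. Below, $C$ denotes a constant that depends only on $c_0$, $t_0$ and~$t_1$. We proceed in four steps.

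\medskip

\textit{Step 1: the exchange rates}. Let $\eta\in(0,1)$ be a small number, to be fixed in terms of $c_0$, $t_0$, $t_1$ and~$\gamma_0$. By~\eqref{eq:gaps}, there is a finite family $\gaps_0\subset\gaps$ containing $A,B,E$ whose complement $\gaps_1$ satisfies the first inequality below. We then choose $\delta\in(0,c_0/2]$ so that the second one holds:
\begin{equation}\label{eq:choice}
\sum_{I\in\gaps_1}\ell_I^{2/3}\le\eta,\qquad\delta\sum_{I\in\gaps_0}\ell_I^{-6}\le\eta.
\end{equation}
Set $\kappa=\delta\eta$ and fix $\zeta\in[-\kappa,\kappa]$ and $\xi\in[0,\kappa]$.

Let $\mathcal U$ be the set of Borel functions $u\colon[t_0,t_1]\to[-1,1]$, which is complete for the uniform distance. For $u\in\mathcal U$ we define
\begin{equation*}
f_A=\delta u,\qquad f_E=\zeta,\qquad f_I=\delta\,\ell_I\,g_{\ell_I}\quad\text{for}\ I\in\gaps_1.
\end{equation*}
We set $f_I=0$ for $I\in\gaps_0\setminus\{A,B,E\}$, and finally $f_B=-\sum_{I\ne B}f_I$. By Lemma~\ref{lem:clock}(b), we have $|f_I|\le C\delta\ell_I^{3/4}$ for $I\in\gaps_1$. Hence $f$ is a family of exchange rates, and
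\begin{equation}\label{eq:f}
f(t)=\delta u(t)(e_A-e_B)+f^*(t),\qquad\|f^*(t)\|_1\le C\delta\eta,\qquad\|f(t)\|_1\le C\delta,
\end{equation}
where $f^*$ does not depend on~$u$.

\medskip

\textit{Step 2: bounds on the densities}. Let $p$ and $\tilde p$ correspond to $u,\tilde u\in\mathcal U$, and set $\omega=\sup|u-\tilde u|$. By~\eqref{eq:f}, the two fluxes are bounded by $C\delta$ and differ by at most $C\delta\omega$. For $t\le t_0$ we have $p_t=h_t$, so let $t\ge t_0$.

Let first $I\in\gaps_0$. By~\eqref{eq:kernel} and Lemma~\ref{lem:clock}(b),(c), we have $\int_{-\infty}^tN_I(t-s,x,y)\,d\sigma(s)\le C\ell_I^{-1}$. Since $h_t\ge c_0\ell_I^5$ on~$I$, it follows that
\begin{equation}\label{eq:large}
\Big|\frac{p_t}{h_t}-1\Big|\le C\delta\ell_I^{-6},\qquad\frac{|p_t-\tilde p_t|}{h_t}\le C\delta\ell_I^{-6}\omega\qquad\text{on}\ \bar I.
\end{equation}

Let now $I\in\gaps_1$ and write $\ell=\ell_I$. By~\eqref{eq:mass} and Lemma~\ref{lem:clock}(b), the mean value of $p_t$ on~$I$ is
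\begin{equation}\label{eq:mean}
P_I(t)=r_I\ell^5+\delta\big(\Theta_\ell(t)-\Theta_\ell(t_0)\big),
\end{equation}
and it does not depend on~$u$. Since $\delta\,\Theta_\ell(t_0)\le r_I\ell^5/2$, we have
\begin{equation}\label{eq:P}
\tfrac12r_I\ell^5+\delta\,\Theta_\ell(t)\le P_I(t)\le C\ell^{-1/4}.
\end{equation}
We subtract the mean values in~\eqref{eq:duhamel} and apply~\eqref{eq:flat}, \eqref{eq:kernel} and Lemma~\ref{lem:clock}(c). This gives
\begin{equation*}
|p_t-P_I(t)|\le Cr_I\ell^6+C\delta\ell^{3/4}\Theta_\ell(t),\qquad|p_t-\tilde p_t|\le C\delta\ell^{3/4}\Theta_\ell(t)\,\omega.
\end{equation*}
Hence, by~\eqref{eq:P},
\begin{equation}\label{eq:small}
\Big|\frac{p_t}{P_I(t)}-1\Big|\le C\ell_I^{3/4},\qquad\frac{|p_t-\tilde p_t|}{P_I(t)}\le C\ell_I^{3/4}\omega\qquad\text{on}\ \bar I.
\end{equation}

By~\eqref{eq:choice}, the first bounds in~\eqref{eq:large} and~\eqref{eq:small} are at most $C\eta$, and we require that $C\eta\le1/2$. Then assumption~(1) of Proposition~\ref{prop:balance} holds. By~\eqref{eq:mean} and Lemma~\ref{lem:clock}(d),
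\begin{equation*}
\|\rho_t\|_\infty\le C+C\sup_{\ell\in(0,1)}\ell^{-5}\Theta_\ell(t)<+\infty\qquad\text{for a.e.}\ t>0,
\end{equation*}
which is assumption~(3). Moreover, for $I\in\gaps_1$ and $t>0$, by~\eqref{eq:P},
\begin{equation*}
\int_I|p_t\log\rho_t|\,dx\le C\ell_I^{3/4}\big(1+|\log\ell_I|\big)\le C\ell_I^{2/3}.
\end{equation*}
As $\gaps_0$ is finite, the first series in assumption~(2) converges.

\medskip

\textit{Step 3: the singular entropy production}. Let $t\in[t_0,t_1]$. We write $\rho_t=(\heat_t\rho_0)\,(p_t/h_t)$ and use~\eqref{eq:f} to decompose
\begin{equation}\label{eq:Gamma}
\Gamma(t)=\delta\,\gamma(t)\,u(t)+\mathcal R[u](t),
\end{equation}
where
\begin{equation*}
\mathcal R[u](t):=\sum_{I\in\gaps}\bd_I\big(f^*(t),\heat_t\rho_0\big)+\sum_{I\in\gaps}\bd_I\big(f(t),p_t/h_t\big).
\end{equation*}
We claim that
\begin{equation}\label{eq:R}
|\mathcal R[u]|\le C\delta\eta,\qquad|\mathcal R[u]-\mathcal R[\tilde u]|\le C\delta\eta\,\omega.
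\end{equation}
The first series does not depend on~$u$, and it is bounded by $C\delta\eta$ thanks to~\eqref{eq:B_heat} and~\eqref{eq:f}. We estimate the second series term by term.

For $I\in\gaps_0$, by~\eqref{eq:B}, \eqref{eq:f} and~\eqref{eq:large}, the term is bounded by $C\delta^2\ell_I^{-6}$. It changes by at most $C\delta^2\ell_I^{-6}\omega$ when $u$ is replaced by~$\tilde u$.

For $I\in\gaps_1$, by~\eqref{eq:B},
\begin{equation*}
\bd_I\Big(f(t),\frac{p_t}{h_t}\Big)=f_I(t)\log\frac{P_I(t)}{r_I\ell_I^5}+\bd_I\Big(f(t),\frac{p_t}{P_I(t)}\Big)-\bd_I\Big(f(t),\frac{\heat_t\rho_0}{r_I}\Big).
\end{equation*}
The first summand does not depend on~$u$, and by~\eqref{eq:P} it is bounded by $C\delta\ell_I^{3/4}(1+|\log\ell_I|)\le C\delta\ell_I^{2/3}$. By~\eqref{eq:small} and~\eqref{eq:flat}, the other two are bounded by $C\delta\ell_I^{3/4}$, and they change by at most $C\delta\ell_I^{3/4}\omega$ when $u$ is replaced by~$\tilde u$.

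Summing over~$I$ and recalling~\eqref{eq:choice}, we obtain~\eqref{eq:R}. These bounds are uniform in~$t$. Together with~\eqref{eq:B_heat}, they show that the second series in assumption~(2) converges, which also justifies~\eqref{eq:Gamma}. Thus Proposition~\ref{prop:balance} applies for every $u\in\mathcal U$.

\medskip

\textit{Step 4: the fixed point}. Consider the map
\begin{equation*}
\Phi[u]:=-\frac{\xi+\mathcal R[u]}{\delta\,\gamma},\qquad u\in\mathcal U.
\end{equation*}
Since $0\le\xi\le\delta\eta$, the estimates~\eqref{eq:R} give $|\Phi[u]|\le C\eta/\gamma_0$ and $|\Phi[u]-\Phi[\tilde u]|\le C\eta\,\omega/\gamma_0$. The constant $C$ does not depend on $\eta$, $\gaps_0$ or~$\delta$, so we can fix $\eta$ in such a way that also $C\eta/\gamma_0\le1/2$. Then $\Phi$ is a contraction of $\mathcal U$ into itself.

Let $u$ be its fixed point. By~\eqref{eq:Gamma}, we have $\Gamma\equiv-\xi$ on $[t_0,t_1]$. Proposition~\ref{prop:balance} now gives~(iii) and, since $\xi\ge0$, shows that $(\mu_t)_{t\ge0}$ is a gradient flow. Property~(i) follows from $t_0>T_0$ and Step~2. Property~(ii) follows from~\eqref{eq:mass}, because $f_E=\zeta$ and $t_1<T_1$.
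\end{proof}

\begin{remark}
For $\xi>0$, the slope and the speed are square integrable along the curve of Theorem~\ref{th:main}, but $t\mapsto\ent(\mu_t)$ is not absolutely continuous. Hence $|\D^-\ent|$ is not a strong upper gradient of the entropy, in the sense of~\cite[Definition~1.2.1]{AGS08}, and a gradient flow of the entropy need not satisfy the energy identity.
\end{remark}

\begin{remark}
The gradient flows constructed above violate the maximum principle. For each~$n$, some $n$-interval has $\sigma$-measure at least $10^{-n}$, so that $\max_t\Theta_\ell(t)\ge1$ for every~$\ell$. By~\eqref{eq:P}, we get $\sup_t\|\rho_t\|_\infty=+\infty$, although $\rho_t$ is bounded at the initial time and at almost every later time.
\end{remark}

\end{document}
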